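\documentclass[oneside,12pt]{amsart}

\usepackage{amssymb, amsmath, mathrsfs}
\usepackage[colorlinks, linktocpage, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\foA}{\mathfrak{A}}
\newcommand{\foC}{\mathfrak{C}}
\newcommand{\foE}{\mathfrak{E}}
\newcommand{\foG}{\mathfrak{G}}
\newcommand{\foH}{\mathfrak{H}}
\newcommand{\foJ}{\mathfrak{J}}
\newcommand{\foM}{\mathfrak{M}}
\newcommand{\foU}{\mathfrak{U}}
\newcommand{\foV}{\mathfrak{V}}
\newcommand{\foY}{\mathfrak{Y}}
\newcommand{\ideala}{\mathfrak{a}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Kernel}{\operatorname{Ker}}
\newcommand{\NS}{\operatorname{NS}}
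\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Liftings in Kodaira dimension zero]
{Quasi-hyperelliptic surfaces and the lifting problem in Kodaira dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every smooth projective surface of Kodaira dimension at most zero over an
algebraically closed field of characteristic $p>0$ has a projective lifting to characteristic zero.
The case that remained open is that of quasi-hyperelliptic surfaces, and for these we determine
exactly over which complete discrete valuation rings liftings exist. If the Albanese curve is ordinary,
the surface lifts to the Witt vectors. If it is supersingular, the surface lifts precisely when the
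ramification index is at least $p$. The liftings come from deforming a linear representation of a finite
group scheme, together with equations for the rational cuspidal curve. We deduce that a surface of
Kodaira dimension at most zero has a projective lifting to the Witt vectors as soon as it lifts modulo $p^2$.
\end{abstract}

\maketitle
\tableofcontents

%===========================================================
\section*{Introduction}

Let $Y$ be a smooth projective surface over an algebraically closed field $k$ of characteristic $p>0$.
One would like to know whether $Y$ is the reduction of a surface in characteristic zero, and if so,
how much ramification over the ring of Witt vectors $W$ is required. Already in Kodaira dimension one
liftings need not exist, as the quasielliptic surfaces of Raynaud \cite{Raynaud 1978} and the
elliptic fiber bundles of Partsch \cite{Partsch 2013} show. Rational and ruled surfaces, on the
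other hand, are easily seen to lift to $W$.

This leaves Kodaira dimension zero, where the minimal surfaces were classified by Bombieri and Mumford
\cite{BM 1977}, \cite{BM 1976}. Abelian surfaces lift to characteristic zero by the work of Mumford, Norman and Oort
\cite{Norman; Oort 1980}, and K3 surfaces by Deligne \cite{Deligne 1981}. Enriques surfaces were treated
by Lang \cite{Lang 1983} and Liedtke \cite{Liedtke 2015}. The remaining class consists of the
\emph{bielliptic surfaces}
$$
Y=(E\times C)/G,
$$
where $E$ is an elliptic curve, and $G\subset E$ is a finite subgroup scheme acting faithfully on a curve $C$ of
arithmetic genus one. If $C$ is smooth, the surface is called \emph{hyperelliptic}, and its
deformations and liftings were described by Partsch \cite{Partsch 2013}. For $p=2$ and $p=3$ the curve $C$
may also be the rational cuspidal curve, and then $Y$ is called \emph{quasi-hyperelliptic}.

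The automorphism schemes and Picard schemes of quasi-hyperelliptic surfaces are by now well understood
(\cite{Martin 2022}, \cite{FMM 2026}). It seems to have remained open whether all these surfaces lift to
characteristic zero. Unramified liftings do not always exist: Schr\"oer proved that for $p=2$ and $G=\alpha_2$ there is no
lifting to $W$ (\cite{Schroeer 2021}, Theorem 8.4). The goal of this paper is to answer the question for
all quasi-hyperelliptic surfaces and all ramification indices. Write $W_2=W/p^2W$, and let $R$ be a complete discrete
valuation ring of characteristic zero, with residue field $k$ and absolute ramification index $e$.

\begin{maintheorem}
(See \ref{threshold}.)
Let $Y$ be a quasi-hyperelliptic surface. If its Albanese curve is ordinary, then $Y$ has a projective lifting to $W$.
If the Albanese curve is supersingular, then $Y$ does not lift to $W_2$, and it lifts to $R$, formally or projectively,
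if and only if $e\geq p$.
\end{maintheorem}

This settles the lifting problem in Kodaira dimension zero:

\begin{maintheorem}
(See \ref{all lift}.)
Every smooth projective surface of Kodaira dimension at most zero has a projective lifting to characteristic zero.
\end{maintheorem}

Combining our results with those of Schr\"oer on Enriques surfaces (\cite{Schroeer 2021}, Theorem 7.2), we also see that
for such surfaces the obstruction modulo $p^2$, which was studied by Deligne and Illusie \cite{DI 1987},
is the only one against unramified liftings:

\begin{maintheorem}
(See \ref{only obstruction}.)
A smooth projective surface of Kodaira dimension at most zero has a projective lifting to $W$ if and only if it lifts to $W_2$.
\end{maintheorem}

The surfaces for which these conditions fail are listed in Theorem \ref{only obstruction}. They occur only for $p\leq 3$.

To construct the liftings, we realize the cuspidal curve as a plane cubic for $p=3$, and as an intersection of
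two quadrics for $p=2$, in such a way that the whole automorphism group scheme acts linearly. We then lift
first the subgroup scheme $G\subset E$, next the representation, and finally the equations. This strategy goes back to the
Godeaux--Serre construction, and Liedtke \cite{Liedtke 2015} used it for the canonical coverings of Enriques surfaces.
In our situation the action on the complete intersection is not free, the group scheme need not be linearly reductive,
and its lifting has to stay inside an elliptic curve. The last requirement is where the bound $e\geq p$ enters.
The bound is necessary for a different reason: after passing to an \'etale covering, the dualizing sheaf of a
lifting is a non-trivial torsion class that becomes trivial on the closed fiber.

\medskip
The article proceeds as follows. Section \ref{Equivariant equations} reduces the construction of liftings to a
problem on representations. We solve it for ordinary $E$ in Section \ref{Ordinary case}.
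Section \ref{Supersingular curves} provides normal forms for the actions and suitable liftings of $E$ when this curve is
supersingular, and Section \ref{Supersingular case} completes the construction. In Section \ref{Obstructions} we show that
the ramification is optimal. Section \ref{Hyperelliptic surfaces} gives short proofs of what is needed
on hyperelliptic surfaces, and Section \ref{Kodaira zero} contains the results on arbitrary surfaces of Kodaira
dimension at most zero.

%===========================================================
\section{Equivariant equations for the cuspidal curve}
\label{Equivariant equations}

Throughout, $k$ is algebraically closed of characteristic $p>0$, and surfaces are connected. The letter $R$ denotes a complete
discrete valuation ring of characteristic zero with residue field $k$. We write $K$ for its field of fractions,
$\pi$ for a uniformizer, $v$ for the normalized valuation, and $e=v(p)$. A \emph{formal lifting} of a proper $k$-scheme
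$Y$ to $R$ is a compatible system of flat liftings to the rings $R/\pi^j$. A \emph{projective lifting} is a flat projective
$R$-scheme with closed fiber $Y$. If $Y$ is smooth, such a lifting is smooth as well.

A smooth projective surface $Y$ is \emph{bielliptic} if $\omega_Y$ is numerically trivial and $b_2=2$.
We use the following results of Bombieri and Mumford (\cite{BM 1977}, in particular Theorem 4, and \cite{BM 1976}, Theorem 1).
Such a surface has $b_1=2$, $\chi(\O_Y)=0$ and $h^2(\O_Y)\leq 1$. It is of the form $Y=(E\times C)/G$, where $E$ is an elliptic
curve, and $G\subset E$ is a finite subgroup scheme that acts on $E$ by translations and faithfully on $C$. Either $C$ is an elliptic
curve, or $p\leq 3$ and $C$ is the rational cuspidal curve. The Albanese curve is $E/G$, so it is ordinary if and only if $E$ is.
In characteristic zero, the sheaf $\omega_Y$ has order $2$, $3$, $4$ or $6$.

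\begin{lemma}
\label{quotient}
Let $\foE$ be an elliptic curve over $R$, let $\foG\subset\foE$ be a finite flat subgroup scheme, and let $\foC$ be a
flat projective $R$-scheme with a $\foG$-action. If these data reduce to $G\subset E$ and the given action on $C$,
then $\foY=(\foE\times\foC)/\foG$ is a projective lifting of $Y$.
\end{lemma}

\proof
The diagonal action on the projective scheme $\foE\times\foC$ is free. So the quotient is a scheme, and the
quotient map is a $\foG$-torsor (\cite{SGA 3}, Expos\'e V, Theorem 4.1). Hence $\foY$ is flat and proper, and its
formation commutes with base-change. The norm of an ample sheaf on $\foE\times\foC$ is ample on $\foY$
(\cite{EGA II}, Proposition 6.6.1).
\qed

\medskip
Until the end of Section \ref{Supersingular case} we suppose that $Y$ is quasi-hyperelliptic. Thus $p\leq 3$ and
$$
C=\Spec k[t]\cup\Spec k[s^2,s^3],\qquad s=t^{-1}.
$$
The connected component $G^0$ is non-trivial, because $Y$ is smooth and $E\times C$ is not.
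According to \cite{BM 1976}, Proposition 6, the points of the group scheme $\Aut_{C/k}$ with values in a $k$-algebra are the
substitutions
\begin{equation}
\label{substitutions}
\begin{aligned}
g(t)&=at+b+ct^3,&\quad& c^3=0 &\quad&\text{for $p=3$},\\
g(t)&=at+b+ct^2+dt^4,&& c^4=d^2=0 &&\text{for $p=2$},
\end{aligned}
\end{equation}
where $a$ is a unit. The coefficient $a$ is a character of $\Aut_{C/k}$, and the $k$-valued points are the affine
transformations of the $t$-line.

Let $U\subset k[t]$ be the vector space with basis
$$
x_0=1,\quad x_1=t^p,\quad y=t,\qquad\text{together with $x_2=t^4$ if $p=2$},
$$
and let $U_0\subset U$ be the span of the $x_i$. We have $g(t)^3=a^3t^3+b^3$ for $p=3$, whereas
$g(t)^2=a^2t^2+b^2+c^2t^4$ and $g(t)^4=a^4t^4+b^4$ for $p=2$. So $U$ is a representation of $\Aut_{C/k}$.
It defines an equivariant closed embedding of $C$ into $\Proj\Sym(U)$. The image is the complete intersection given by
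$$
f=y^p-x_0^{p-1}x_1,\qquad\text{together with $q=x_1^2-x_0x_2$ if $p=2$}.
$$
Let $J\subset\Sym^p(U)$ be the span of these forms. It is the kernel of the multiplication map $\Sym^p(U)\ra k[t]$,
hence a subrepresentation.

\begin{proposition}
\label{criterion}
Suppose we are given the following data over $R$:
\begin{enumerate}
\item An elliptic curve $\foE$ with a finite flat subgroup scheme $\foG$, lifting $G\subset E$.
\item A representation of $\foG$ on a free module $\foU$ that lifts the $G$-representation $U$.
\item A subrepresentation $\foJ\subset\Sym^p(\foU)$ that is generated, as a module, by lifts of the members of a basis of $J$.
\end{enumerate}
Then $Y$ has a projective lifting to $R$.
\end{proposition}

\proof
Each basis of $J$ is a regular sequence in $\Sym(U)$. So the closed subscheme $\foC\subset\Proj\Sym(\foU)$ defined by $\foJ$ is flat
over $R$, with closed fiber $C$. It is $\foG$-stable, and Lemma \ref{quotient} applies.
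\qed

\medskip
We shall repeatedly use the following remark. The invariants in a representation of $\foG$ on a free module of finite rank
form a saturated submodule. If its rank equals the dimension of the space of $G$-invariants in the reduction, then
every $G$-invariant lifts to a $\foG$-invariant.

%===========================================================
\section{The ordinary case}
\label{Ordinary case}

A diagonalizable group scheme $N$ over $k$ has a lifting $N_W$ with the same group of characters.
Representations of $N$ and $N_W$ amount to gradings by this group, and we refer to the degrees as \emph{weights}.
The first observation holds in all characteristics.

\begin{lemma}
\label{subgroup lifts}
Let $G$ be a finite subgroup scheme of an elliptic curve $E$. Suppose that $E$ is ordinary, or that the order of $G$ is prime to $p$.
Then $G=N\times P$, where $N$ is diagonalizable and $P$ is a cyclic $p$-group. Moreover, the inclusion $G\subset E$ lifts to
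an inclusion $N_W\times P\subset\foE$ over $W$.
\end{lemma}

\proof
The torsion prime to $p$ in any lifting of $E$ is constant, and also diagonalizable. If $E$ is ordinary, we take for $\foE$
the canonical lifting of Serre and Tate (see \cite{Katz 1981}), whose $p$-divisible group is $\mu_{p^\infty}\times\QQ_p/\ZZ_p$.
The $p$-part of $G$ is the product of its connected component and its reduced part, so it has the form
$\mu_{p^i}\times\ZZ/p^j\ZZ$ and extends to $\foE$.
\qed

\begin{proposition}
\label{ordinary}
If $E$ is ordinary, the quasi-hyperelliptic surface $Y$ has a projective lifting to $W$.
\end{proposition}

\proof
Take $\foG=N_W\times P\subset\foE$ as in the lemma. We have to find $\foU$ and $\foJ$ as in Proposition \ref{criterion}.
An affine transformation of $p$-power order is a translation, so the cyclic group $P$ has order at most $p$.
Note that it preserves all weight spaces.

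Suppose first that $P$ has order one or two. Then every $k[P]$-module is a direct sum of trivial and regular modules.
So $U$ has a basis of weight vectors that is permuted by $P$, and the same holds for $J$. Let $\foU$ be the free $W$-module on such a
basis of $U$, with the same weights and the same permutation action. The monomials form a basis of weight vectors
for $\Sym^p(\foU)$, again permuted by $P$. A basis vector of $J$ that is fixed by $P$ is a linear combination of orbit sums
of monomials, so it lifts to a fixed vector of the same weight. If two basis vectors of $J$ are interchanged, we lift one of them
to a vector of the same weight, and take its image as the lift of the other. These lifts generate the desired $\foJ$.

It remains to treat the case that $p=3$ and $P$ is generated by a translation $\sigma$, say $t\mapsto t+\beta$ with $\beta\neq 0$.
The endomorphism $\sigma-1$ of $U$ has image $kx_0$. Since $G^0\subset N$ acts non-trivially on $C$, it does not act
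by a single character on $U$. It follows that there are exactly two weight spaces,
$$
U=V\oplus kz,
$$
where $V\simeq k[\sigma]/(\sigma-1)^2$, and that the difference of the two weights has order divisible by three.
The cubic $f$ spans a subrepresentation, so it is a $P$-invariant weight vector. Write $f=\sum f_iz^i$ with
$f_i\in\Sym^{3-i}(V)$. We have $f_0\neq 0$, because $f$ is irreducible. Comparing weights, we get $f_1=f_2=0$.
Hence $f=f_0+f_3z^3$, where $f_0$ is $P$-invariant and $f_3\in k$.

Set $\foV=W[\sigma]/(\sigma^2+\sigma+1)$ and $\foU=\foV\oplus Wz$, with the same weights as before.
The eigenvalues of $\sigma$ on $\foV$ are the two primitive third roots of unity, so the $P$-invariants in $\Sym^3(\foV)$ have rank two.
Choose a basis $u_0,u_1$ of $V$ with $\sigma u_0=u_0$ and $\sigma u_1=u_1+u_0$. The invariants in $\Sym^3(V)$ are spanned by
$u_0^3$ and $u_1^3-u_0^2u_1$, so they also have dimension two. Thus $f_0$ lifts to a $P$-invariant $\tilde f_0\in\Sym^3(\foV)$.
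Let $\tilde f_3\in W$ be the Teichm\"uller representative of $f_3$. Then $\tilde f_0+\tilde f_3z^3$ is a $P$-invariant weight vector,
and generates the desired $\foJ$.
\qed

%===========================================================
\section{Subgroup schemes of supersingular curves}
\label{Supersingular curves}

Now suppose that $E$ is supersingular. Then $G=G^0\times N$, where $N$ is \'etale of order prime to $p$, and $G^0$ is an
iterated Frobenius kernel in $E$. The latter is a successive extension of copies of $\alpha_p$, so it has no non-trivial characters.
Its Hopf algebra is isomorphic, as an algebra, to $k[z]/(z^{p^m})$ for some $m\geq 1$.

An element $\varphi$ of this Hopf algebra is \emph{primitive} if $\Delta\varphi=\varphi\otimes 1+1\otimes\varphi$.
The primitive elements form the Lie algebra of the Cartier dual of $G^0$. This dual is the kernel of the dual isogeny for $E\ra E/G^0$,
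hence is contained in an elliptic curve. So \emph{all primitive elements are scalar multiples of a single element $\varphi$}.
In particular, $\varphi^p$ is a multiple of $\varphi$. Since $\varphi$ is nilpotent, we get $\varphi^p=0$.

The following normal forms can be extracted from the lists in \cite{BM 1976} and \cite{Martin 2022}. We derive them
directly from \eqref{substitutions}. Representations are described by their coactions, with tensor signs omitted.

\begin{proposition}
\label{normal forms}
After a translation of the coordinate $t$, the group $N$ acts by homotheties $t\mapsto\zeta t$, and one of the following holds:
\begin{enumerate}
\item We have $G^0=\alpha_p$. It acts trivially on $U_0$, and $y\mapsto y+zh$. Here $z$ is any prescribed non-zero primitive
element, and $h\in U_0$ depends on this choice.
\item We have $p=2$ and $G=E[2]$. The Hopf algebra is $k[b]/(b^4)$, with
$\Delta b=b\otimes 1+1\otimes b+\gamma b^2\otimes b^2$, and the action is
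$$
t\longmapsto t+b+\gamma b^2t^2+\delta b^2t^4,
$$
for certain scalars $\gamma\neq 0$ and $\delta$.
\end{enumerate}
\end{proposition}

\proof
The group $N$ acts by affine transformations and fixes the barycenter of any orbit, which we take as the origin.
View the coefficients in \eqref{substitutions} as functions on $G^0$. The character $a$ is trivial.
The remaining coefficients lie in the augmentation ideal, and they generate the Hopf algebra because the action is faithful.
Composing two substitutions with $a=a'=1$ gives
\begin{equation}
\label{group law}
\begin{aligned}
b''&=b+b'+c'b^3,&\ c''&=c+c' &&&\ &\text{for $p=3$},\\
b''&=b+b'+c'b^2+d'b^4,& c''&=c+c', &\ d''&=d+d'+c'c^2 &&\text{for $p=2$}.
\end{aligned}
\end{equation}
Suppose $G^0$ has order $p$, hence is isomorphic to $\alpha_p$. Then the $p$-th powers of the coefficients $b,c,d$ vanish.
So the action on $U_0$ is trivial, and by \eqref{group law} these coefficients are primitive. This is case (1).

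We claim that for $p=3$ there is no other possibility. By \eqref{group law} the functions $c$ and $b^3$ are primitive, so
$\Delta b=b\otimes1+1\otimes b+\epsilon\,\varphi\otimes\varphi$ for some scalar $\epsilon$. Then $b-\epsilon\varphi^2/2$ is primitive.
Hence $b$ and $c$ lie in the subalgebra $k[\varphi]$, which has dimension at most three.

Now let $p=2$, and suppose that $G^0$ has order at least four. The function $c$ is primitive, so $c^2=0$. By \eqref{group law},
the functions $d$ and $b^2$ are then primitive as well. Thus the Hopf algebra is generated by $b$ and $\varphi$, with
$b^2\in k\varphi$ and $\varphi^2=0$. So it has dimension four, and $G^0=E[2]$. In the algebra $k[z]/(z^4)$, an element of square zero
lies in $(z^2)$. Consequently $b$ generates the maximal ideal, and we may take $\varphi=b^2$. Write $c=\gamma b^2$ and $d=\delta b^2$.
The formula for $\Delta b$ comes from \eqref{group law}. We have $\gamma\neq 0$, because $b$ and $b^2$ cannot both be primitive.
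Finally, if the homothety $t\mapsto\zeta t$ commutes with this action, comparing constant terms gives $\zeta b=b$. So $N$ is trivial.
\qed

\medskip
Next we lift $E$ so that its canonical subgroup, in the sense of Lubin, becomes $\mu_p$ on the generic fiber.

\begin{proposition}
\label{elliptic lifting}
Suppose $e\geq p$. Then the supersingular curve $E$ has a lifting $\foE$ to $R$ whose generic fiber
contains a subgroup scheme isomorphic to $\mu_{p,K}$.
\end{proposition}

\proof
For $p\leq 3$ there is only one supersingular curve up to isomorphism. For $p=2$ it is the closed fiber of
$$
\foE:\quad \eta^2+\pi\xi\eta+\eta=\xi^3.
$$
The points of order two on $\foE_K$ are given by $2\eta+\pi\xi+1=0$ and
$$
4\xi^3+\pi^2\xi^2+2\pi\xi+1=0.
$$
Since $e\geq 2$, the Newton polygon of this cubic has vertices $(0,0)$, $(2,2)$ and $(3,2e)$. The last segment has length one, so there
is a root in $K$. The resulting rational point generates a copy of $\ZZ/2\ZZ=\mu_{2,K}$.

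For $p=3$ we take
$$
\foE:\quad \eta^2=\xi^3+\pi^2\xi^2+\xi.
$$
The third division polynomial is $3\xi^4+4\pi^2\xi^3+6\xi^2-1$. Since $e\geq 3$, its Newton polygon has vertices $(0,0)$, $(3,2)$ and $(4,e)$.
So there is a root $\xi_0\in K$ with $v(\xi_0)=2-e<0$. The corresponding points $(\xi_0,\pm\eta_0)$, together with the origin, form a
Galois-stable subgroup of order three. The element $\eta_0^2\in K$ has valuation $3(2-e)$, which has the same parity as $v(-3)=e$.
All units of $R$ are squares, hence $K(\eta_0)=K(\sqrt{-3})$. So the Galois group acts on our subgroup through the same
character as on the third roots of unity.
\qed

%===========================================================
\section{The supersingular case}
\label{Supersingular case}

We keep the assumption that $E$ is supersingular, and suppose $e\geq p$. Fix a lifting $\foE$ as in
Proposition \ref{elliptic lifting}. The two cases of Proposition \ref{normal forms} are treated separately.
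In the first we use a homogeneous form of the polynomial $((1+\lambda y)^p-1)/\lambda^p$ of Sekiguchi, Oort and Suwa \cite{SOS 1989}.

\begin{proposition}
\label{order p}
If $G^0=\alpha_p$, then $Y$ has a projective lifting to $R$.
\end{proposition}

\proof
Let $\foH=\Spec(H)$ be the schematic closure of $\mu_{p,K}$ in $\foE$. This is a finite flat group scheme of order $p$.
Its closed fiber is $G^0$, because $E$ has no other subgroup scheme of that order. The group $N$ lifts uniquely to $\foE$, and we set
$\foG=\foH\times N$.

The Cartier dual of $\foH$ is finite over $R$, so the tautological character of $\mu_{p,K}$ extends to a character $\chi\in H$.
It satisfies $\chi^p=1$ and $\chi\neq 1$, and it is trivial on the closed fiber. Write
$$
\chi=1+\lambda z,\qquad \text{with $\lambda\in\pi R$ and $z\in H\smallsetminus\pi H$}.
$$
Then $\Delta z=z\otimes1+1\otimes z+\lambda z\otimes z$. So the reduction of $z$ is a non-zero primitive element for $\alpha_p$. It thus
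generates $H/\pi H$, and its $p$-th power vanishes. By the Nakayama Lemma, $1,z,\ldots,z^{p-1}$ is a basis of $H$.
The equation $\chi^p=1$ reads
$$
z^p=-\sum_{i=1}^{p-1}c_iz^i,\qquad\text{where}\quad c_i=\binom{p}{i}\lambda^{i-p}.
$$
Since $z^p\in\pi H$, we conclude that $c_i\in\pi R$.

By Proposition \ref{normal forms}, the $x_i$ and $y$ are weight vectors for $N$, and $G^0$ acts via $y\mapsto y+zh$ for some $h\in U_0$.
The two actions commute, so $h$ has the same weight as $y$. Let $\foU$ be the free $R$-module on the $x_i$ and $y$, with the same weights.
Lift $h$ to a linear combination $\tilde h$ of the $x_i$ that has the weight of $y$, and let $\foH$ act by
$$
x_i\longmapsto x_i,\qquad y\longmapsto \chi y+z\tilde h.
$$
Then $\tilde h+\lambda y\mapsto\chi\cdot(\tilde h+\lambda y)$. So over $K$ these formulas define a direct sum of characters, and
hence they define a representation of $\foH$ on $\foU$. It commutes with $N$, and the resulting representation of $\foG$ lifts $U$. The form
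$$
\Phi=\frac{(\tilde h+\lambda y)^p-\tilde h^p}{\lambda^p}=y^p+\sum_{i=1}^{p-1}c_i\,\tilde h^{p-i}y^i
$$
lies in $\Sym^p(\foU)$ and reduces to $y^p$. It is $\foH$-invariant, and has the same weight as $y^p$ and $x_0^{p-1}x_1$.
So $\Phi-x_0^{p-1}x_1$ is an $\foH$-invariant weight vector lifting $f$. For $p=2$, the form $x_1^2-x_0x_2$ is an $\foH$-invariant
weight vector lifting $q$. Thus Proposition \ref{criterion} applies.
\qed

\medskip
In the second case we find the lifting of $U$ inside the regular representation.

\begin{proposition}
\label{order four}
If $p=2$ and $G=E[2]$, then $Y$ has a projective lifting to $R$.
\end{proposition}

\proof
We use the notation of Proposition \ref{normal forms}, and set $w=\gamma x_1+\delta x_2$. The vectors $x_0$ and $x_2$ are invariant, and
\begin{equation}
\label{coaction}
x_1\longmapsto x_1+b^2x_0,\qquad w\longmapsto w+\gamma b^2x_0,\qquad y\longmapsto y+bx_0+b^2w.
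\end{equation}
Let $M$ be the span of $1,b,b^2$ in the regular representation $k[b]/(b^4)$. The formula for $\Delta b$ shows that $M$ is a
subrepresentation, and that $1\mapsto x_0$, $\gamma b^2\mapsto w$, $b\mapsto y$ is equivariant. Since $\gamma\neq0$, we get
$U\simeq M\oplus k$, where the trivial summand is generated by $x_2$.

We claim that $M$ is the only three-dimensional subrepresentation of the regular representation. Indeed, for an element
$m=b^3+\kappa_2b^2+\kappa_1b+\kappa_0$ one computes
$$
\Delta m=1\otimes m+b\otimes(b^2+\kappa_1)+b^2\otimes(b+\kappa_2+\kappa_1\gamma b^2)+b^3\otimes 1.
$$
So a subrepresentation containing $m$ also contains $1$, $b^2$ and $b$.

Next we determine the invariant quadrics $Q\in\Sym^2(U)$. By \eqref{coaction}, the form $f=y^2-x_0x_1$ is invariant.
The coefficient of $b$ in the image of $Q$ under the coaction is $x_0\,\partial Q/\partial y$. So after subtracting a multiple of $f$,
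an invariant $Q$ lies in $\Sym^2(U_0)$. The coefficient of $b^2$ is then $x_0\,\partial Q/\partial x_1$. It follows that
$$
f,\quad x_1^2,\quad x_0^2,\quad x_0x_2,\quad x_2^2
$$
is a basis for the invariants. This five-dimensional space contains $J$.

Now set $\foG=\foE[2]=\Spec(H)$. By our choice of $\foE$, there is a point $\rho\in\foE(K)$ of order two. Over an algebraic closure $\bar K$,
there are exactly two characters $\chi_1,\chi_2$ of $\foG$ with value $-1$ at $\rho$, and they are permuted by the Galois group.
So the span of $1,\chi_1,\chi_2$ in $H\otimes\bar K$ descends to a subrepresentation of $H\otimes K$. Its intersection $\foM$ with $H$
is a saturated subrepresentation of rank three. By the claim above, its reduction is $M$. Hence $\foU=\foM\oplus R$ lifts $U$.

The representation $\foU\otimes\bar K$ is the sum of the characters $1,1,\chi_1,\chi_2$. Here $\chi_1^2=\chi_2^2=1$, whereas
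$\chi_1$, $\chi_2$ and $\chi_1\chi_2$ are non-trivial. So the invariants in $\Sym^2(\foU)$ have rank $3+2=5$.
Therefore every $G$-invariant quadric lifts to a $\foG$-invariant one. This applies to $f$ and $q$, and we conclude with
Proposition \ref{criterion}.
\qed

%===========================================================
\section{Obstructions from the Picard group}
\label{Obstructions}

We now show that the ramification used in the previous section cannot be avoided. The first two results hold for
arbitrary $p>0$. We begin by checking that formal and projective liftings agree for the surfaces in question.
The use of Cartier's Theorem below is similar to the flatness criterion for Picard schemes in \cite{EHS 2012}, Proposition 4.2.

\begin{proposition}
\label{algebraization}
Let $Y$ be a bielliptic surface or an Enriques surface. Then every formal lifting $\foY$ to $R$ comes from a projective lifting.
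\end{proposition}

\proof
The $R$-modules $H^i=H^i(\foY,\O_\foY)$ are finitely generated, and sit in exact sequences
$$
0\lra H^i/\pi H^i\lra H^i(Y,\O_Y)\lra H^{i+1}[\pi]\lra 0.
$$
So $H^1$ is free, and $H^2$ is cyclic because $h^2(\O_Y)\leq 1$. We claim that $H^2$ is a torsion module.
Suppose not. Then $H^2\simeq R$, hence $h^2(\O_Y)=1$, and $H^1$ has rank $n=h^1(\O_Y)$. The values of $\chi(\O_Y)$ and $b_1$ for our
surfaces give $n=b_1/2+1$, so the Picard scheme of $Y$ is not smooth.

The functor of deformations of the invertible sheaf $\O_Y$ along $\foY$, defined on local Artin $R$-algebras with residue field $k$,
is prorepresented by a ring $A=R[[T_1,\ldots,T_n]]/\ideala$ (\cite{Schlessinger 1968}, Proposition 3.2).
We may assume that the trivial deformation is given by the ideal $I=(T_1,\ldots,T_n)$. The $R[\epsilon]$-valued points over the
trivial deformation form the module $H^1$, so the dual of $I/(I^2+\ideala)$ has rank $n$. This means $\ideala\subset I^2$.
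The tensor product of invertible sheaves makes $A$ the ring of a formal group over $R$. Inverting $p$ and completing along $I$,
we get a formal group over $K$ with ring $K[[T_1,\ldots,T_n]]/(\ideala)$. By Cartier's Theorem, this ring is regular.
Its embedding dimension is $n$, hence $\ideala=0$. But then $A/\pi A$, which is the complete local ring of $\Pic_{Y/k}$ at the origin, is
regular. This contradiction proves the claim.

Let $\shL$ be an ample sheaf on $Y$. The obstruction against extending an invertible sheaf from $R/\pi^j$ to $R/\pi^{j+1}$ is additive
and lies in a $k$-vector space. So some power of $\shL$ extends to $\foY\otimes R/p^2$. The obstruction against extending it to $\foY$ lies
in the second cohomology of the sheaf $1+p^2\O_\foY$. The logarithm identifies this sheaf with $p^2\O_\foY\simeq\O_\foY$, so the
obstruction is torsion. Hence a further power extends to $\foY$, and Grothendieck's Algebraization Theorem applies
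(\cite{EGA III}, Theorem 5.4.5).
\qed

\medskip
The next argument is the usual estimate for torsion points in formal groups; compare Raynaud's study of Picard schemes under small
ramification \cite{Raynaud 1979}. The hypothesis on Frobenius takes care of the boundary case $e=p-1$.

\begin{proposition}
\label{torsion}
Let $Y$ be a smooth connected projective $k$-scheme such that the Frobenius map $F$ on $H^1(Y,\O_Y)$ is nilpotent.
Let $\foY$ be a projective lifting to $R$, and suppose $e<p$. Then the kernel of $\Pic(\foY)\ra\Pic(Y)$ is torsion-free.
\end{proposition}

\proof
Set $Y_j=\foY\otimes R/\pi^j$. We have $H^0(Y_j,\O_{Y_j})=R/\pi^j$, so global units lift from $Y_j$ to $Y_{j+1}$. This gives exact sequences
$$
0\lra H^1(Y,\O_Y)\stackrel{\iota_j}{\lra}\Pic(Y_{j+1})\lra\Pic(Y_j),\qquad j\geq 1,
$$
where $\iota_j$ is induced by $u\mapsto 1+\pi^ju$. Suppose the kernel in question contains a sheaf $\shL$ of prime order $l$.
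If $\shL$ were trivial on all $Y_j$, the trivializations could be chosen compatibly, and $\shL$ would be trivial by the Existence Theorem.
So there is a largest $j\geq1$ such that $\shL|Y_j$ is trivial. On $Y_{j+e+1}$ we may represent $\shL$ by a cocycle
$1+\pi^ju_{\alpha\beta}$. The reduction of $u_{\alpha\beta}$ defines a non-zero class $u\in H^1(Y,\O_Y)$.

The restriction of $\shL^{\otimes l}$ to $Y_{j+1}$ is $\iota_j(lu)$, which forces $l=p$. We have
$$
(1+\pi^ju_{\alpha\beta})^p\equiv 1+p\pi^ju_{\alpha\beta}+\pi^{pj}u_{\alpha\beta}^p\quad\text{modulo $\pi^{j+e+1}$},
$$
and $j+e\leq pj$ because $e\leq p-1$. Let $\epsilon\in k^\times$ be the residue class of $p/\pi^e$. The restriction of $\shL^{\otimes p}$ to
$Y_{j+e+1}$ is $\iota_{j+e}(\epsilon u)$ if $j+e<pj$, and $\iota_{j+e}(\epsilon u+Fu)$ if $j+e=pj$.
Both classes are non-zero, the latter because $F$ is nilpotent. This contradicts the triviality of $\shL^{\otimes p}$.
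\qed

\medskip
We return to quasi-hyperelliptic surfaces. Their de Rham cohomology was studied by Lang \cite{Lang 1979} and Suwa \cite{Suwa 1983}.
The one differential that we need can be read off from the cusp.

\begin{proposition}
\label{no lifting}
Let $Y$ be quasi-hyperelliptic, with $E$ supersingular. Then $Y$ does not lift to $W_2$. If $e<p$, it has no formal lifting to $R$.
\end{proposition}

\proof
The finite \'etale covering $(E\times C)/G^0\ra Y$ extends to every infinitesimal or formal lifting of $Y$. Its total space is again
quasi-hyperelliptic: the dualizing sheaf is numerically trivial, and $b_2=2$ because the map from $E\times\PP^1$ is a universal homeomorphism.
So we may assume $G=G^0$.

Then $G$ has no non-trivial characters, and acts trivially on the one-dimensional spaces $H^0(C,\omega_C)$ and $H^1(C,\O_C)$.
The fibration $g:Y\ra B=E/G$ becomes the projection $E\times C\ra E$ after base-change along the $G$-torsor $E\ra B$.
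By descent, the invertible sheaves $\omega_Y=\omega_{Y/B}$ and $R^1g_*(\O_Y)$ are trivial. The Leray spectral sequence thus gives an exact sequence
$$
0\lra H^1(B,\O_B)\lra H^1(Y,\O_Y)\lra H^1(C,\O_C)\lra 0,
$$
where the map on the right is the restriction to a closed fiber.

With respect to the two charts of $C$, the space $H^1(C,\O_C)$ is generated by the \v{C}ech cocycle $s$. It is annihilated by Frobenius,
because $s^p\in k[s^2,s^3]$. Frobenius also vanishes on $H^1(B,\O_B)$, since $B$ is supersingular. So it is nilpotent on $H^1(Y,\O_Y)$.

On the overlap of the charts, the K\"ahler differentials from the first chart lie in $s^{-2}k[s^{-1}]ds$, and those from the second
lie in $sk[s]ds$. So the cocycle $ds$ is not a coboundary, and $d:H^1(C,\O_C)\ra H^1(C,\Omega^1_C)$ is non-zero.
By functoriality, $d:H^1(Y,\O_Y)\ra H^1(Y,\Omega^1_Y)$ is non-zero too. But the Hodge--de Rham spectral sequence degenerates at the
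$E_1$-page for each smooth proper scheme of dimension at most $p$ that lifts to $W_2$ (\cite{DI 1987}, Corollary 2.4).
This gives the first assertion.

Now suppose there is a formal lifting to $R$. By Proposition \ref{algebraization}, there is a projective lifting $\foY$.
Intersection numbers and Betti numbers are constant in this family. So the geometric generic fiber has $b_2=2$, and
its dualizing sheaf is numerically trivial by the Hodge Index Theorem. It is therefore a bielliptic surface in characteristic zero, and
its dualizing sheaf has finite order greater than one. Since $\Pic(\foY)=\Pic(\foY_K)$ injects into $\Pic(\foY_{\bar K})$, the same holds for
$\omega_{\foY/R}$. This sheaf is trivial on $Y$, and Proposition \ref{torsion} yields $e\geq p$.
\qed

\begin{theorem}
\label{threshold}
Let $Y$ be a quasi-hyperelliptic surface. If its Albanese curve is ordinary, then $Y$ has a projective lifting to $W$.
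If the Albanese curve is supersingular, then $Y$ does not lift to $W_2$, and the following are equivalent:
\begin{enumerate}
\item The surface $Y$ has a projective lifting to $R$.
\item The surface $Y$ has a formal lifting to $R$.
\item The ramification index of $R$ satisfies $e\geq p$.
\end{enumerate}
\end{theorem}

\proof
The ordinary case is Proposition \ref{ordinary}. In the supersingular case, the implication (1)$\Rightarrow$(2) is trivial.
Proposition \ref{no lifting} gives (2)$\Rightarrow$(3), as well as the statement on $W_2$. Finally, (3)$\Rightarrow$(1) follows from
Propositions \ref{normal forms}, \ref{order p} and \ref{order four}.
\qed

%===========================================================
\section{Hyperelliptic surfaces}
\label{Hyperelliptic surfaces}

In this section $p>0$ is arbitrary, and $Y=(E\times C)/G$ is formed with an elliptic curve $C$. The liftability of these
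surfaces is known from Partsch \cite{Partsch 2013}, and Lang \cite{Lang 1995} gave examples where ramification is needed.
We include a direct proof of the precise statement used later.

Let $T\subset G$ be the subgroup scheme that acts by translations on $C$. Then $G/T$ is a commutative subgroup of $\Aut(C,0)$, which is
non-trivial because $Y$ is not an abelian surface. So it is cyclic, of order $n\in\{2,3,4,6\}$. Choose $\sigma\in G(k)$ mapping to a generator,
and move the origin of $C$ to a fixed point of $\sigma$. Then
$$
G=T\times\langle\sigma\rangle,\qquad T\subset\Kernel(\sigma-1),
$$
and the isogeny $\sigma-1$ has degree $4,3,2,1$ for $n=2,3,4,6$, respectively. Let us call $Y$ \emph{wild} if $(p,n)$ is one of the pairs
$(2,4)$, $(3,3)$, $(3,6)$. These are exactly the cases in which $W$ contains no primitive $n$-th root of unity $\zeta_n$.
In these cases $C$ has $j$-invariant zero, and is supersingular.

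\begin{proposition}
\label{hyperelliptic}
The surface $Y$ has a projective lifting to $W[\zeta_n]$. If $Y$ is wild, it does not lift to $W_2$.
\end{proposition}

\proof
Suppose first that $p$ divides the order of $T$. The list of degrees shows $p\mid n$ and $n\neq 6$. So $E$ contains a point of order $p$ and is
ordinary. The $p$-part of $G(k)$ is cyclic, hence $T(k)$ has no $p$-torsion, and the $p$-part of $T$ is diagonalizable. Thus $C$ is ordinary,
and $Y$ is not wild. This leaves only $p=n=2$ and $T=\mu_2$. The action of $\mu_2\times\{\pm1\}$ extends to the canonical lifting of $C$,
and Lemmas \ref{subgroup lifts} and \ref{quotient} give a lifting of $Y$ to $W$.

Now suppose that $T$ has order prime to $p$. We claim that the pair $(C,\sigma)$ lifts to an elliptic curve with automorphism over $W[\zeta_n]$.
If $Y$ is not wild, one of $\pm\sigma$ has order prime to $p$, and equivariant deformations of smooth pointed curves are unobstructed for such
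automorphisms. If $Y$ is wild, $\ZZ_p[\sigma]$ is the ring of integers in the ramified quadratic field $\QQ_p(\zeta_n)$, and the formal group of $C$
is a formal $\ZZ_p[\sigma]$-module of height one. It is the reduction of a Lubin--Tate module, and the claim follows from the
Serre--Tate Theorem (see \cite{Gross 1986}). The subgroup $T$ lifts uniquely, and remains fixed by $\sigma$. If $p\mid n$, the curve $E$ is ordinary.
So Lemmas \ref{subgroup lifts} and \ref{quotient} apply again.

Finally, suppose that $Y$ is wild and lifts to $W_2$. The group $T$ is trivial, because its order is prime to $p$ and divides the degree of $\sigma-1$.
So $A=E\times C$ is an \'etale Galois covering of $Y$, and lifts to some $\foA$ together with the $G$-action. After choosing a section, $\foA$ is an
abelian scheme (\cite{GIT}, Proposition 6.15). Let $\tau$ generate the $p$-part of $G$. Then the morphism $\psi=\tau-1:A\ra A$ lifts to $\foA$.
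It is the product of a constant map on $E$ and an isogeny $\psi_C$ of degree $p$ on $C$. Since $C$ is supersingular, both $\psi_C$ and its dual are
inseparable. So $d\psi=0$, and $\psi^*$ vanishes on $H^1(A,\O_A)$.

If one changes $\foA$ by a class $\xi\in H^1(A,\Theta_A)$, the obstruction in $H^1(A,\psi^*\Theta_A)$ against lifting $\psi$ changes by
$\pm(d\psi(\xi)-\psi^*(\xi))$. This is zero, because the tangent sheaf $\Theta_A$ is free. Hence $\psi$ also lifts to a product $\foE\times\foC$,
and $\psi_C$ lifts to $\foC$. Up to an isomorphism of the target, $\psi_C$ is the relative Frobenius. A lifting of Frobenius gives a section of
the Cartier operator on 1-forms (\cite{DI 1987}, proof of Theorem 2.1). So this operator is non-zero on $H^0(C,\Omega^1_C)$,
which is impossible for a supersingular curve.
\qed

%===========================================================
\section{Surfaces of Kodaira dimension zero}
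\label{Kodaira zero}

To assemble the results we need one more fact, which in essence goes back to Ogus \cite{Ogus 1979}.
We recall the argument in order to cover $p=2$ as well.

\begin{proposition}
\label{abelian and k3}
Every abelian surface and every K3 surface has a projective lifting to $W$.
\end{proposition}

\proof
We first check that there is an invertible sheaf whose Chern class $c_1(\shL)\in H^1(Y,\Omega^1_Y)$ is non-zero.
For a K3 surface of finite height, the map $\NS(Y)/p\NS(Y)\ra H^1(Y,\Omega_Y^1)$ is injective (\cite{GK 2000}, Proposition 10.3).
A K3 surface of infinite height has Picard number 22, by the Tate Conjecture (\cite{Madapusi 2015}, and \cite{KMP 2016}, \cite{IIK 2021} for $p=2$).
The discriminant of $\NS(Y)$ is then $-p^{2\sigma_0}$ with $\sigma_0\leq 10$ (\cite{Artin 1974}), so some intersection number is prime to $p$.
Since intersection numbers modulo $p$ are cup products of Chern classes, one of these classes is non-zero.

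Now let $Y$ be an abelian surface, and suppose that all Chern classes in $H^1(Y,\Omega^1_Y)$ vanish. Choose $\shL$ so that its class in $\NS(Y)$ is
not divisible by $p$. Then $\varphi_\shL:Y\ra Y^\vee$ is non-zero on $Y[p]$ (\cite{Mumford 1970}, Section 23, Theorem 3). So it induces a
non-zero map $D^\vee\ra D$ of Dieudonn\'e modules, where $D=H^1_{\rm dR}(Y)$. Up to sign, this map is the de Rham Chern class in $\Lambda^2D$.
By assumption the latter lies in $\Lambda^2(VD)$, where $VD=H^0(Y,\Omega^1_Y)$ is two-dimensional. So the map has image $VD$ and kernel
$(VD)^\perp=VD^\vee$. It follows that $V$ annihilates $VD=\Kernel(F)$, in other words, the $a$-number is two. By \cite{Oort 1975}, Theorem 2,
the surface is then a product of two elliptic curves. The factors have intersection number one, contrary to our assumption.

Tensoring with the $p$-th power of a sufficiently ample sheaf, we find in all cases an ample $\shL$ with $c_1(\shL)\neq 0$.
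By Serre Duality, the cup product with this class is a surjection $H^1(Y,\Theta_Y)\ra H^2(Y,\O_Y)$. Deformations of abelian surfaces and
K3 surfaces are unobstructed (see \cite{Katz 1981} and \cite{Deligne 1981}). Given a lifting of $(Y,\shL)$ modulo $p^j$, we may thus lift
the surface modulo $p^{j+1}$, and then change this lifting by a class in $H^1(Y,\Theta_Y)$ so that the obstruction for $\shL$ vanishes.
The resulting polarized formal lifting is algebraizable.
\qed

\medskip
For Enriques surfaces we rely on the following results of Schr\"oer (\cite{Schroeer 2021}, Proposition 7.1 and Theorem 7.2), which build on
\cite{EHS 2012}. Suppose that $p=2$, and that $Y$ is supersingular, or exceptional in the sense of Ekedahl and Shepherd-Barron \cite{ESB 2004}.
Then $Y$ does not lift to $W_2$, but the base ring of its miniversal deformation is flat over $W$. For all other Enriques surfaces,
in any characteristic, $H^2(Y,\Theta_Y)=0$.

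\begin{theorem}
\label{all lift}
Let $Y$ be a smooth projective surface of Kodaira dimension at most zero. Then $Y$ has a projective lifting to some discrete valuation
ring $R$ that is finite over $W$ and of characteristic zero.
\end{theorem}

\proof
Each closed point of $Y$ extends to a section of a given lifting, and blowing-up this section lifts the blowing-up of the point.
So we may assume that $Y$ is minimal. In negative Kodaira dimension, $Y$ is the projective plane or the projectivization of a vector bundle on a
smooth curve. These lift to $W$, because curves and vector bundles on them are unobstructed.

In Kodaira dimension zero, $Y$ is abelian, K3, Enriques or bielliptic \cite{BM 1977}. The first two cases are covered by
Proposition \ref{abelian and k3}. For an Enriques surface the miniversal deformation ring is flat over $W$. So it has a one-dimensional integral
quotient of characteristic zero, whose normalization $R$ carries a formal lifting; compare \cite{Liedtke 2015}. This lifting is projective by
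Proposition \ref{algebraization}. Bielliptic surfaces are handled by Theorem \ref{threshold} and Proposition \ref{hyperelliptic}.
\qed

\begin{theorem}
\label{only obstruction}
Let $Y$ be a smooth projective surface of Kodaira dimension at most zero. Then $Y$ has a projective lifting to $W$ if and only if it lifts to $W_2$.
These conditions fail precisely when the minimal model of $Y$ is one of the following:
\begin{enumerate}
\item An exceptional or supersingular Enriques surface in characteristic two.
\item A wild hyperelliptic surface.
\item A quasi-hyperelliptic surface with supersingular Albanese curve.
\end{enumerate}
\end{theorem}

\proof
The listed surfaces do not lift to $W_2$, by Schr\"oer's theorem, Proposition \ref{hyperelliptic} and Theorem \ref{threshold}.
The same then holds for their blowing-ups, because liftability to $W_2$ is a birational invariant of smooth proper surfaces
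\cite{LS 2014}.

Every other minimal surface of Kodaira dimension at most zero has a projective lifting to $W$. For Enriques surfaces this follows from
$H^2(Y,\Theta_Y)=0$ and Proposition \ref{algebraization}. For bielliptic surfaces it is contained in Theorem \ref{threshold} and
Proposition \ref{hyperelliptic}. The remaining cases, and the passage to blowing-ups, were treated in the preceding proof.
\qed

%===========================================================
\end{document}
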